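\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amscd,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\fb}{\mathfrak b}
\newcommand{\hA}{\widehat A}
\newcommand{\up}[1]{^{(#1)}}
\newcommand{\ud}{^{(d)}}
\newcommand{\fie}{\varphi}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}

\title{The eventual map as a Segre product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $a\colon X\to A$ be a morphism from a complex projective variety to an abelian variety and let $L$ be a line bundle on $X$. We show that, after base change by a suitable multiplication map of $A$, the sections of a general twist of $L$ are spanned by products of theta functions with the sections of one fixed line bundle. The proof uses Serre's theorem on global generation and the K\"unneth formula.

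This gives a short proof of the factorization theorem of Barja, Pardini and Stoppino on the \emph{eventual map}, in its full relative form. We also derive their Clifford-Severi inequalities without using the continuous rank function or the differentiability of the volume.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a direct construction of the \emph{eventual map}, which Barja, Pardini and Stoppino \cite{BPS} attached to a line bundle on an irregular variety.

Let $a\colon X\to A$ be a morphism from a projective variety to an abelian variety, let $L\in\Pic(X)$, and let $T\subseteq X$ be a subvariety such that $\Pic^0(A)\to\Pic(T)$ is injective. A superscript $(d)$ denotes base change by the multiplication $\mu_d\colon A\to A$:
\begin{equation}\label{diag:cover}
\begin{CD}
X\ud @>\wt\mu_d>> X\\
@V{a_d}VV @VV{a}V\\
A @>\mu_d>> A.
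\end{CD}
\end{equation}
Suppose that a general twist of $L$ by $\Pic^0(A)$ has a section that does not vanish identically on $T$. The factorization theorem \cite[Thm.~3.7]{BPS} concerns the case in which $|L\ud\otimes\gamma|_{|T\ud}$ gives a generically finite map for some $d$ and general $\gamma\in\Pic^0(A)$. It provides a single map $\fie\colon T\to Z$ such that:
\begin{itemize}
\item[(1)] $a_{|T}$ factors through $\fie$;
\item[(2)] the map given by $|L\ud\otimes\gamma|_{|T\ud}$, with $\gamma$ general, factors through $\fie\ud$ for every $d$, and is birationally equivalent to $\fie\ud$ when $d$ is sufficiently divisible.
\end{itemize}

The proof in \cite{BPS} resolves the continuous base locus, shows that the degrees of these maps stabilize, and compares their fibres by means of a theorem of Debarre \cite{De} on continuously globally generated sheaves. It then obtains (1) from the Albanese variety of a resolution of $Z$. The shortest proof that we know is due to Jiang \cite[\S 2.2]{Ji}, and is written for $T=X$ smooth. He identifies $\fie$ with the relative evaluation map of the largest continuously globally generated subsheaf of $a_*L$. For this he combines Debarre's theorem with the continuity of cohomological rank functions \cite{BPS,JP}. Continuity shows that $L\ud$ keeps some sections after a very ample divisor of $A$ is subtracted from it.

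Our observation is that such sections account for the whole linear system. There are an integer $e$ and a very ample line bundle $\Theta$ on $A$ such that the multiplication map
\begin{equation}\label{eq:intro}
H^0(X\up e,L\up e\otimes a_e^*\Theta^{-1})\otimes H^0(A,\Theta\otimes\gamma)\longrightarrow H^0(X\up e,L\up e\otimes a_e^*\gamma)
\end{equation}
is surjective for general $\gamma$, and similarly on all higher covers (Proposition \ref{prop:product}). The first factor does not involve $\gamma$, and the second embeds $A$. So the map given by $|L\up e\otimes\gamma|$ is the Segre product of a fixed map with $a_e$, and (1) and (2) can be read off together. The argument needs no continuous global generation, no continuity statement and no resolution of singularities. The subvariety $T$ enters only at the end, when we restrict to it a map defined on $X$.

To prove \eqref{eq:intro} we extend a section over $X\times\Pic^0(A)$ and separate the variables by a translation. The two devices are familiar. The change of variables is the one behind Mukai's formula for the transform of an ample line bundle \cite[Prop.~3.11]{Muk}. Twisting by a very positive line bundle on the dual abelian variety is standard in generic vanishing theory \cite{Hac}. Related uses of these ideas are the transformation formula of Jiang and Pareschi \cite[\S2]{JP} and Pareschi's study of generation of sheaves \cite{Pare}.
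\smallskip

In the last section we turn to the Clifford-Severi inequalities
$$\vol_{X|T}(L)\ge c\,m!\,h^0_a(X_{|T},L),\qquad m=\dim T,$$
of \cite[Thms.~6.7--6.9]{BPS}. They extend the Severi inequality for surfaces, proved by Pardini \cite{Pard}, its versions in higher dimension due to Barja \cite{Ba} and Zhang \cite{Zh}, and a refinement of Lu and Zuo \cite{LZ}. For the canonical bundle of a surface with birational Albanese map, a stronger and sharp bound has recently been obtained by Du and Ling \cite{DL}.

We prove all three theorems by following the induction of \cite{BPS}, with a finite sum in place of the integral. The sum is estimated by a telescoping inequality in the style of Xiao's method \cite{Xi}; compare \cite{Ba,Ba2,Zh}. The treatment of surfaces is a discrete form of the one in \cite{BPS}. In this way we need neither the derivative of the volume nor the continuous rank function of \cite[\S4]{BPS}, which we do not discuss. A remark on Galois closures replaces the Hacon-McKernan-Xu bound on automorphism groups, and removes the assumption that $T$ be of general type.

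The proof of the factorization theorem is complete at the end of \S\ref{sec:eventual}. No result of \cite{BPS} is assumed anywhere in the paper.

\section{Set-up and preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
Varieties are complex, projective and irreducible, and \emph{map} means rational map. We follow the terminology of \cite{BPS}. A map $g$ is \emph{composed with} $f$ if $g=g'\circ f$ for some map $g'$. Two dominant maps are \emph{birationally equivalent} if this holds with $g'$ birational. A map $f$ is \emph{composed with an involution} if $f\circ\iota=f$ for a birational involution $\iota\neq\id$. The degree of a map is its degree onto the image, and is $+\infty$ if the map is not generically finite.

If $V$ and $W$ are spaces of sections of line bundles, $V\cdot W$ is the span of the products of their elements. We fix an abelian variety $A$ of dimension $q$ and set $\hA=\Pic^0(A)$. Elements of $\hA$ and their pull-backs are denoted by the same letter.

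\subsection{Covering trick}
Let $a\colon X\to A$ be a morphism. The group $A[d]$ of $d$-torsion points acts freely on the cover $X\ud$ of \eqref{diag:cover}, with quotient $X$, and $(X\ud)\up j=X\up{dj}$. We write $L\ud$, $T\ud$ and $f\ud$ for the base change of a line bundle, of a subvariety and of a map over $A$. Since $\mu_{d*}\OO_A$ is the sum of the $d$-torsion elements of $\hA$, for all $\gamma\in\hA$ we have
\begin{equation}\label{eq:split}
H^0(X\ud,L\ud\otimes\gamma)=\bigoplus_{\alpha^d=\gamma}\wt\mu_d^{\,*}H^0(X,L\otimes\alpha).
\end{equation}

The morphism $a$ is \emph{strongly generating} if $a^*\colon\hA\to\Pic(X)$ is injective. By \eqref{eq:split} with $L\otimes\gamma$ trivial, this holds if and only if all the $X\ud$ are connected. If $X$ is normal, they are then irreducible. For non-normal $X$ they may be reducible, which does no harm: maps are understood to be defined on dense open sets, and $A[d]$ permutes the components transitively. The next lemma holds in this generality.

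\begin{lem}\label{lem:descent}
Let $f\colon Y\to W$ be a dominant map over $A$ and let $g$ be any map from $Y$. If $g\circ\wt\mu_e$ is composed with $f\up e$, then $g$ is composed with $f$.
\end{lem}
\begin{proof}
Write $g\circ\wt\mu_e=g'\circ f\up e$. The left side is $A[e]$-invariant and $f\up e$ is dominant and equivariant. So $g'$ is invariant, and descends to $W\up e/A[e]=W$.
\end{proof}

\subsection{Continuous rank and eventual degree}
Let $L\in\Pic(X)$ and let $T\subseteq X$ be a subvariety. The \emph{restricted continuous rank} $h^0_a(X_{|T},L)$ is the rank of $H^0(X,L\otimes\alpha)\to H^0(T,L\otimes\alpha)$ for general $\alpha\in\hA$. For $T=X$ it is written $h^0_a(X,L)$. As \eqref{eq:split} is compatible with restriction to $T$, the continuous rank is multiplied by $d^{2q}$ on passing to $(X\ud,T\ud,L\ud)$.

If $h^0_a(X_{|T},L)>0$ and $\gamma$ is general, we denote by $\fie_{d,\gamma}$ the map on $T\ud$ given by the restriction of $|L\ud\otimes\gamma|$, and by $m_{L|T}(d)$ its degree. The \emph{eventual degree} is $m_{L|T}=\min_d m_{L|T}(d)$.

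\section{The eventual map and the eventual degree}\label{sec:eventual}

The following statement contains \cite[Thm.~3.7]{BPS}, where it is also assumed that $X$ is normal, that $T$ is not contained in the singular locus of $X$, and that $m_{L|T}<+\infty$.

\begin{thm}[Factorization theorem]\label{thm:fact}
Let $a\colon X\to A$ be a morphism, let $T\subseteq X$ be a subvariety such that $a_{|T}$ is strongly generating, and let $L$ be a line bundle with $h^0_a(X_{|T},L)>0$. There exist an integer $e\ge1$ and a dominant map $\fie\colon T\to Z$ of degree $m_{L|T}$ such that:
\begin{itemize}
\item[(a)] $a_{|T}$ is composed with $\fie$;
\item[(b)] for every $d\ge 1$ and general $\gamma\in\hA$, the map $\fie_{d,\gamma}$ is composed with $\fie\ud$;
\item[(c)] if $e$ divides $d$ and $\gamma$ is general, then $\fie_{d,\gamma}$ is $\fie\ud$ followed by a closed embedding of $Z\ud$.
\end{itemize}
Moreover, $\fie$ is composed with every dominant map satisfying {\rm(a)} and {\rm(b)}. In particular, if $m_{L|T}<+\infty$, then up to birational equivalence $\fie$ is the only map of degree $m_{L|T}$ satisfying {\rm(a)} and {\rm(b)}.
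\end{thm}

The map $\fie$ is the \emph{eventual map} of $L$ on $T$. Property (a) has an immediate consequence.

\begin{cor}\label{cor:degree}
If $a_{|T}$ is generically finite, then $m_{L|T}$ divides $\deg a_{|T}$. If $a_{|T}$ is not composed with an involution, then $m_{L|T}\ne2$.
\end{cor}

\subsection{Separation of variables}
Let $\cP$ be the normalized Poincar\'e bundle on $A\times\hA$. We recall two facts from \cite[\S\S 8, 13, 17]{Mum}. First, an ample line bundle $N$ on $\hA$ defines an isogeny $\phi_N\colon\hA\to A$ with
\begin{equation}\label{eq:mumford}
(\phi_N\times\id)^*\cP\cong s^*N\otimes p_1^*N^{-1}\otimes p_2^*N^{-1},
\end{equation}
where $s,p_1,p_2\colon\hA\times\hA\to\hA$ are the sum and the projections. Writing $t_\alpha$ for translation by $\alpha$, it follows that $t_\alpha^*N\cong N\otimes\phi_N^*\alpha$ for all $\alpha$, and that $t_\alpha^*N\cong N$ for $\alpha\in\ker\phi_N$. Second, the cube of an ample line bundle on an abelian variety is very ample (Lefschetz).

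\begin{prop}\label{prop:product}
Let $a\colon X\to A$ be strongly generating and let $L\in\Pic(X)$. There exist an integer $e\ge 1$ and a line bundle $\Theta$ on $A$ with the following properties.
\begin{enumerate}[\rm(i)]
\item $\Theta$ is the cube of an ample line bundle, and $t_g^*\Theta\cong\Theta$ for all $g\in A[e]$.
\item Set $B=L\up e\otimes a_e^*\Theta^{-1}$ and $R=H^0(X\up e,B)$. Let $d=ej$ and let $\pi\colon X\ud\to X\up e$ be the covering map. Then for general $\gamma\in\hA$
$$H^0(X\ud,L\ud\otimes\gamma)=\pi^*R\cdot a_d^*H^0(A,\mu_j^*\Theta\otimes\gamma).$$
\end{enumerate}
\end{prop}

\begin{proof}
Let $U\subseteq\hA$ be the open set on which $h^0(X,L\otimes\alpha)$ is minimal, and put $\cL=p_1^*L\otimes(a\times\id)^*\cP$ on $X\times\hA$. By Grauert's theorem \cite[III.12.9]{Har}, the fibre of the coherent sheaf $p_{2*}\cL$ at $\alpha\in U$ is $H^0(X,L\otimes\alpha)$. By Serre's theorem there is a line bundle $N$ on $\hA$, the cube of an ample one, such that $p_{2*}\cL\otimes N$ is globally generated. Therefore:
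\begin{itemize}
\item[$(*)$] for $\alpha\in U$, every section of $L\otimes\alpha$ is the restriction to $X\times\{\alpha\}$ of a section of $\cL\otimes p_2^*N$.
\end{itemize}
Let $e$ be the exponent of $\ker\phi_N$. Then $\mu_e=\phi_N\circ\psi$ for an isogeny $\psi\colon A\to\hA$, and we set $\Theta=\psi^*N$. Since $\psi(A[e])\subseteq\ker\phi_N$, property (i) holds.

Put $b=\psi\circ a_e\colon X\up e\to\hA$, so that $a\circ\wt\mu_e=\phi_N\circ b$ and $B=L\up e\otimes b^*N^{-1}$. By \eqref{eq:mumford},
$$(\wt\mu_e\times\id)^*(\cL\otimes p_2^*N)\cong\tau^*(B\boxtimes N),\qquad\text{where }\tau(x,\alpha)=(x,b(x)+\alpha).$$
Now $\tau$ is an \emph{automorphism} of $X\up e\times\hA$. So, by the K\"unneth formula, every section of this line bundle has the form
$$\sum_i r_i(x)\,\theta_i(b(x)+\alpha),\qquad r_i\in R,\quad\theta_i\in H^0(\hA,N).$$
For fixed $\alpha$, the factor $\theta_i(b(x)+\alpha)$ is the pull-back by $a_e$ of a section of $\psi^*t_\alpha^*N\cong\Theta\otimes\alpha^e$. Hence $(*)$ gives
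\begin{equation}\label{eq:inclusion}
\wt\mu_e^{\,*}H^0(X,L\otimes\alpha)\subseteq R\cdot a_e^*H^0(A,\Theta\otimes\alpha^e)\qquad\text{for all }\alpha\in U.
\end{equation}

If $\gamma$ is general, then all its $d$-th roots lie in $U$. Pulling back \eqref{eq:inclusion} by $\pi$, we see that each summand of \eqref{eq:split} is contained in $\pi^*R\cdot a_d^*H^0(A,\mu_j^*\Theta\otimes\gamma)$. The opposite inclusion in (ii) holds because $\pi^*B\otimes a_d^*\mu_j^*\Theta=L\ud$.
\end{proof}

\subsection{The factorization theorem}

\begin{proof}[Proof of Theorem \ref{thm:fact}]
Take $e$, $\Theta$, $B$ and $R$ as in Proposition \ref{prop:product}. By (ii) and the assumption $h^0_a(X_{|T},L)>0$, some element of $R$ does not vanish identically on $T\up e$. Let $\rho\colon X\up e\to\pp$ be the map to projective space given by $R$.
\smallskip

\emph{Construction of $\fie$.} By (i), the group $G=A[e]$ preserves the isomorphism class of $B$. So it acts on $\pp$, and the map
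$$(\rho,a_e)\colon X\up e\longrightarrow\pp\times A$$
is $G$-equivariant. The action on $\pp\times A$ is free, since it is free on $A$. The quotient $\mathbf P=(\pp\times A)/G$ is thus a variety over $A/G=A$ with $\mathbf P\up e=\pp\times A$, and $(\rho,a_e)$ descends to a map $\Phi\colon X\to\mathbf P$ over $A$. The base locus of $R$ is the preimage of a closed subset of $X$ that does not contain $T$. We may therefore restrict $\Phi$ to $T$, and we let $\fie\colon T\to Z\subseteq\mathbf P$ be the resulting dominant map. It is a map over $A$, which is (a).
\smallskip

\emph{Proof of {\rm(c)}.} For $d=ej$ we have $\mathbf P\ud=\pp\times A$ and $\Phi\ud=(\rho\circ\pi,a_d)$. The line bundle $\mu_j^*\Theta\otimes\gamma$ is very ample by Lefschetz's theorem. By (ii), for general $\gamma$ the map given by $|L\ud\otimes\gamma|$ is $\Phi\ud$ followed by the Segre embedding of $\pp\times A$ given by $\OO(1)\boxtimes(\mu_j^*\Theta\otimes\gamma)$. Restricting to $T\ud$ gives (c).
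\smallskip

\emph{Proof of {\rm(b)}.} The pull-back of $\fie_{d,\gamma}$ to $T\up{de}$ is given by a subsystem of $|L\up{de}\otimes\gamma^e|$. By (c) it is composed with $\fie\up{de}=(\fie\ud)\up e$, and Lemma \ref{lem:descent} applies.
\smallskip

\emph{Degree and uniqueness.} Base change preserves fibres, so $\deg\fie\ud=\deg\fie$. By (b) we have $m_{L|T}(d)\ge\deg\fie$ for all $d$, and by (c) equality holds when $e$ divides $d$. Hence $\deg\fie=m_{L|T}$. If a dominant map $\fie'$ satisfies (a) and (b), then $\fie\up e$ is composed with $(\fie')\up e$ by (c). So $\fie=g\circ\fie'$ for some $g$, by Lemma \ref{lem:descent}. If the degrees of $\fie$ and $\fie'$ are finite and equal, then $g$ is birational.
\end{proof}

\begin{rem}
Neither $e$ nor $\Phi\colon X\to\mathbf P$ depends on $T$. The eventual maps of $L$ on all subvarieties are therefore restrictions of one map.
\end{rem}

\section{Clifford-Severi inequalities}\label{sec:CS}

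Fix a very ample line bundle $H$ on $A$. Given a morphism $a$ to $A$, we write $M=a^*H$ and $M_d=a_d^*H$. We now use additive notation for line bundles, except for twists by $\hA$. For $r\in(0,\infty]$ set
$$
\delta(r)=\frac1{\max\{\frac12,\,1-\frac1{2r}\}},\qquad
\bar\delta(r)=\begin{cases}3/\max\{1,\,2-\frac1{2r}\} & r\le1,\\ \delta(r) & r\ge1.\end{cases}
$$
These are the functions of \cite[Def.~6.6]{BPS}. Let $Y$ be a smooth variety of dimension $m\ge1$, let $a\colon Y\to A$ be strongly generating and generically finite, and let $P\in\Pic(Y)$. We consider four conditions on $(Y,P)$, each with a constant $c$.
\begin{itemize}
\item[(I)] $PM^{m-1}\le rK_YM^{m-1}$ (no condition if $r=\infty$); $c=\delta(r)$.
\item[(II)] Condition (I) holds and $a$ is not composed with an involution; $c=\bar\delta(r)$.
\item[(III)] $m\ge2$, $K_Y-P$ is pseudoeffective and $a$ is not composed with an involution; $c=9/4$.
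\item[(IV)] $m\ge2$, $K_Y-P$ is pseudoeffective and $\deg a=1$; $c=5/2$.
\end{itemize}
They are preserved when we pass to a higher smooth birational model, and when we subtract an effective divisor from $P$.

Recall that $\vol_{X|T}(L)$ is the $\limsup$ of $m!/k^m$ times the rank of $H^0(X,kL)\to H^0(T,kL)$, where $m=\dim T$. The condition $T\not\subseteq\mathbf B_+(L)$ means that $L\sim_\Q E_1+E_2$, with $E_1$ an ample $\Q$-divisor and $E_2$ an effective $\Q$-divisor whose support does not contain $T$.

\begin{thm}[Clifford-Severi inequalities]\label{thm:CS}
Let $X$ be smooth, let $a\colon X\to A$ be a morphism and let $L\in\Pic(X)$. Let $T\not\subseteq\mathbf B_+(L)$ be a smooth subvariety of dimension $m\ge1$ such that $a_{|T}$ is strongly generating and generically finite, and assume $h^0_a(X_{|T},L)>0$. Then
$$\vol_{X|T}(L)\ge c\,m!\,h^0_a(X_{|T},L)$$
holds with $c=m_{L|T}$. It also holds with the constant $c$ of any of the conditions {\rm(I)--(IV)} satisfied by $(T,L_{|T})$.
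\end{thm}

This contains \cite[Thms.~6.7--6.9]{BPS}, which are trivial when the continuous rank is zero. We first prove the nef case.

\begin{prop}\label{prop:nef}
If $P$ is nef and $(Y,P)$ satisfies one of {\rm(I)--(IV)}, then $P^m\ge c\,m!\,h^0_a(Y,P)$.
\end{prop}

Until the end of its proof we write $h=h^0_a(Y,P)$, and we may assume $h>0$.

\subsection{Curves}
Let $N$ be a line bundle on a smooth curve of genus $g$, with $\deg N\le2g-2$. Let $W\subseteq H^0(N)$ be a subspace of dimension $w\ge2$ that gives a map of degree $\nu$. Then
\begin{equation}\label{eq:curves}
\deg N\ge\max\{2,\nu\}(w-1),\qquad
\dim W\cdot W\ge\begin{cases}3(w-1)&\text{if }\nu=1,\\ 2(w-1)&\text{always.}\end{cases}
\end{equation}
The first inequality combines Clifford's theorem with the fact that a non-degenerate curve in $\pp^{w-1}$ has degree at least $w-1$. The bound $2(w-1)$ follows by adding orders of vanishing at a point. For $\nu=1$, Castelnuovo's lemma \cite[III.2]{ACGH} gives $\dim W\cdot W-w\ge\min\{n,2w-3\}$, where $n$ is the degree of the moving part, and $n\ge 2w-2$ by Clifford's theorem.

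\begin{proof}[Proof of Proposition \ref{prop:nef} for $m=1$]
Let $g$ be the genus of $Y$. If $\deg P>2g-2$, then $r>1$, and Riemann-Roch gives $h=\deg P-(g-1)\le(1-\frac1{2r})\deg P$, as required.

Assume $\deg P\le2g-2$. We apply \eqref{eq:curves} on $Y\ud$ to $N=P\ud\otimes\gamma$ and $W=H^0(N)$, with $\gamma$ general, and let $d\to\infty$ through multiples of the integer $e$ of Theorem \ref{thm:fact}. Here $w=d^{2q}h$ and $\nu=m_{P|Y}$, so $\deg P\ge\max\{2,\nu\}h$. This settles (I). Since $\nu\ne2$ under (II) by Corollary \ref{cor:degree}, it also settles (II), unless $r<1$ and $\nu=1$. In that case Clifford's theorem and Riemann-Roch give
$$3(w-1)\le h^0(2N)\le\max\left\{\deg N+1,\ \left(2-\tfrac1{2r}\right)\deg N\right\},$$
and in the limit $\deg P\ge\bar\delta(r)h$.
\end{proof}

\subsection{Slicing}
We use the \emph{moving part} of a line bundle $L$ on a variety $X$ relative to a set $S\subseteq\hA$; for $S$ open this is Barja's continuous moving part \cite[\S3]{Ba}. Let $\fb$ be the sum of the base ideals of the systems $|L\otimes\alpha|$, $\alpha\in S$, and assume $\fb\ne0$. If $\sigma\colon X'\to X$ is a birational morphism with $\fb\OO_{X'}=\OO_{X'}(-F)$, the moving part is $\sigma^*L-F$. For $\alpha\in S$, sections of $L\otimes\alpha$ give sections of $(\sigma^*L-F)\otimes\alpha$. As $\alpha$ varies these have no common zero, so the moving part is nef.

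Now let $m\ge2$ and let $d>\deg a$ be a prime. Since $\mu_d^*H\equiv d^2H$,
\begin{equation}\label{eq:numbers}
(P\ud)^{m-i}M_d^{\,i}=d^{2q-2i}P^{m-i}M^i\qquad(0\le i\le m).
\end{equation}
Set $L_j=P\ud-jM_d$, and let $J$ be the largest $j$ for which $L_j$ has positive continuous rank. From $L_JM_d^{m-1}\ge0$ and \eqref{eq:numbers} we get $J=O(d^2)$.

Let $U_d\subseteq\hA$ be the open set on which $h^0(L_j\otimes\alpha)$ is minimal for all $0\le j\le J+1$, and choose a non-empty subset $S\subseteq U_d$. Take a smooth model $\sigma\colon Y'\to Y\ud$ on which the moving parts $P_j=\sigma^*L_j-F_j$ relative to $S$ are defined for $0\le j\le J$. Since $M_d$ is base point free, $F_j\le F_{j+1}$. Let $D\subset Y'$ be the pull-back of a very general member of $|H|$.

For $\alpha\in S$ put $V_j=H^0(Y\ud,L_j\otimes\alpha)$, and let $W_j$ be the restriction of $\sigma^*V_j$ to $D$. After dividing by the equation of $F_j$, we may regard $W_j$ as a subspace of $H^0(D,P_j\otimes\alpha)$.

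\begin{lem}\label{lem:slice}
In the above situation:
\begin{enumerate}[\rm(i)]
\item $\sum_{j=0}^J\dim W_j=d^{2q}h$.
\item $d^{2q}P^m\ge P_0^m\ge m\sum_{j=1}^JP_j^{m-1}D$, and $P_j^{m-1}D\le d^{2q-2}P^{m-1}M$ for all $j$.
\item $D$ is a smooth variety, and $D\to A$ is strongly generating and generically finite. Apart from the requirement on the dimension, $(D,P_{j|D})$ satisfies any of {\rm(I)--(IV)} that $(Y,P)$ satisfies.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The kernel of $V_j\to W_j$ is isomorphic to $V_{j+1}$, while $V_{J+1}=0$ and $\dim V_0=d^{2q}h$.

(ii) An intersection number of nef classes does not increase when one factor is replaced by a nef class that is smaller by an effective divisor. This and \eqref{eq:numbers} give the first and last inequalities. As $P_{j-1}-P_j-D=F_j-F_{j-1}$ is effective, we also have
$$P_{j-1}^m-P_j^m=(P_{j-1}-P_j)\sum_{i=0}^{m-1}P_{j-1}^iP_j^{m-1-i}\ge mP_j^{m-1}D.$$
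Now sum over $j$ and use $P_J^m\ge0$.

(iii) We use Bertini's theorems \cite[\S3.3]{Laz}: for a morphism from a variety to projective space whose image has dimension at least $2$, the preimage of every hyperplane is connected, and that of a general hyperplane is irreducible. Each $D\up n$ is the preimage of an ample divisor of $A$ in the variety $(Y')\up n$, so it is connected. As $D$ is general, it is smooth and generically finite over $A$. This proves the first sentence.

Let $\wt Y\to a(Y)$ be the Galois closure of $Y\to a(Y)$, let $\Gamma$ be its group, and let $\Gamma_0$ be the subgroup corresponding to $Y$. Then $\deg a=[\Gamma:\Gamma_0]$, and $a$ is composed with an involution if and only if $\Gamma_0$ has index $2$ in some subgroup of $\Gamma$. The order of $\Gamma$ divides $(\deg a)!$, so it is prime to the degree $d^{2q}$ of $a_d(Y\ud)\to a(Y)$. Hence $\wt Y\ud$ is irreducible, and so is the preimage in $\wt Y\ud$ of a general member of $|H|$. This preimage is birationally a Galois cover of the image of $D$ with group $\Gamma$, and its quotient by $\Gamma_0$ is birational to $D$. Thus the conditions on $a$ pass to $D$.

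Finally, $K_D=(K_{Y'}+D)_{|D}$, and $K_{Y'}-\sigma^*K_Y\ud$ and $\sigma^*P\ud-P_j$ are effective. So the inequality in (I) passes to $D$. The same is true of pseudoeffectivity, because a pseudoeffective class remains so on a very general member of a base point free system.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nef}: the inductive step]
Assume $m\ge2$ in cases (I) and (II), and $m\ge3$ in cases (III) and (IV). Take $S=U_d$ and $\alpha$ general. By Lemma \ref{lem:slice} (iii) and induction, $c\,(m-1)!\dim W_j\le P_j^{m-1}D$. So (i) and (ii) give
$$c\,m!\,d^{2q}h\le m\sum_{j=0}^JP_j^{m-1}D\le d^{2q}P^m+m\,d^{2q-2}P^{m-1}M.$$
Divide by $d^{2q}$ and let $d\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nef}: cases {\rm(III)} and {\rm(IV)} for $m=2$]
Take $S=\{\alpha\}$, so that each $P_j\otimes\alpha$ is base point free. Put $w_j=\dim W_j$ and $\Sigma=\sum_{0<j<J}(w_j-1)$. We have $w_j\le P_jD+1=O(d^{2q-2})$, $J=O(d^2)$ and $q\ge2$. Hence Lemma \ref{lem:slice} (i) gives
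$$\Sigma=d^{2q}h+O(d^{2q-2}).$$
In particular $J\ge2$ for large $d$. For $j<J$ we have $V_j\supseteq V_{j+1}\cdot a_d^*H^0(A,H)$ with $V_{j+1}\ne0$. So $a_d$ is composed with the map given by $V_j$, and $D\to A$ is composed with the map given by $W_j$. By Lemma \ref{lem:slice} (iii), the degree $\nu_j$ of the latter is $1$ in case (IV) and is not $2$ in case (III). Also $P_jD\le2g(D)-2$, so \eqref{eq:curves} applies to $W_j$.

We bound $\dim V_0\cdot V_0$ from both sides. Filter this space by the order of vanishing along $D$. The graded piece of order $2j$ contains $W_j\cdot W_j$. That of order $2j-1$ contains $W_{j-1}\cdot W_j$, and hence a copy of $W_j\cdot W_j$. Therefore
$$\dim V_0\cdot V_0\ge2\sum_{0<j<J}\dim W_j\cdot W_j.$$
On the other hand, $V_0$ gives a generically finite map, so a general $C\in|P_0\otimes\alpha|$ is a smooth irreducible curve. Since $K_{Y'}-P_0$ is pseudoeffective, $2P_0^2\le2g(C)-2$. Restriction to $C$ and Clifford's theorem give
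$$\dim V_0\cdot V_0\le h^0(Y',2P_0\otimes\alpha^2)\le\dim V_0+P_0^2+1\le d^{2q}(h+P^2)+1.$$

In case (IV), these two bounds and \eqref{eq:curves} give $d^{2q}(h+P^2)+1\ge6\Sigma$. Letting $d\to\infty$ we get $P^2\ge5h$.

In case (III), \eqref{eq:curves} gives $P_jD+\dim W_j\cdot W_j\ge5(w_j-1)$, both for $\nu_j=1$ and for $\nu_j\ge3$. Adding the inequality $d^{2q}P^2\ge2\sum_{0<j<J}P_jD$ of Lemma \ref{lem:slice} (ii) to the two bounds, we obtain $d^{2q}(h+2P^2)+1\ge10\Sigma$. Hence $P^2\ge\frac92h$.
\end{proof}

\subsection{The restricted volume}

\begin{proof}[Proof of Theorem \ref{thm:CS}]
Put $h=h^0_a(X_{|T},L)$, and let $U\subseteq\hA$ be the open set on which $h^0(X,L\otimes\alpha)$ is minimal. Let $\sigma\colon X'\to X$ be the blow-up of the sum of the base ideals of the $|L\otimes\alpha|$, $\alpha\in U$, and let $P=\sigma^*L-F$ be the moving part. It is nef and $\sigma$-ample. As $h>0$, the centre does not contain $T$, so $T$ has a strict transform $T'\not\subseteq F$.

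Write $L\sim_\Q E_1+E_2$ with $E_1$ ample and $E_2$ effective and not containing $T$. For rational $0<\epsilon<1$ the $\Q$-divisor $P_\epsilon=(1-\epsilon)P+\epsilon\sigma^*E_1$ is ample, and $\sigma^*L-P_\epsilon$ is $\Q$-linearly equivalent to an effective divisor not containing $T'$. For $k$ large and divisible, all sections of $kP_\epsilon$ on $T'$ extend to $X'$, and $H^0(X',k\sigma^*L)=H^0(X,kL)$. Thus $\vol_{X|T}(L)\ge P_\epsilon^mT'$. Let $Y\to T'$ be a resolution and let $P_Y$ be the pull-back of $P$. Letting $\epsilon\to0$, we have
$$\vol_{X|T}(L)\ge P_Y^m,\qquad\text{while}\qquad h^0_a(Y,P_Y)\ge h.$$
The pair $(Y,P_Y)$ inherits any of (I)--(IV) from $(T,L_{|T})$, so Proposition \ref{prop:nef} proves the second assertion.

For the first, use the notation of the proof of Theorem \ref{thm:fact}. Let $Z'$ be a resolution of $Z\up e\subseteq\pp\times A$, and let $N$ be the pull-back of $\OO(1)\boxtimes\Theta$ to $Z'$. The morphism $Z'\to A$ is generically finite. It is strongly generating, because its covers are dominated by the irreducible varieties $T\up{en}$. For general $\gamma$, the image of $\fie_{e,\gamma}$ is the image of $Z'$ under a subsystem of $|N\otimes\gamma|$. It has degree $N^m$ and spans a projective space of dimension $e^{2q}h-1$. So $N$ has continuous rank at least $e^{2q}h$, and Proposition \ref{prop:nef} with $r=\infty$ gives $N^m\ge m!\,e^{2q}h$. On $Y\up e$ the map $\fie_{e,\gamma}$, of degree $m_{L|T}$, is given by sections of the nef line bundle $P_Y\up e\otimes\gamma$. Hence
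$$e^{2q}P_Y^m\ge m_{L|T}\,N^m\ge m_{L|T}\,m!\,e^{2q}h.\qedhere$$
\end{proof}

\end{document}
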